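\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,enumerate}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Not}[equation]{Notation}

\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Qb}{\overline{\Q}}
\newcommand{\Fb}{\overline{\F}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\gr}{{\mathfrak r}}
\DeclareMathOperator{\disc}{disc}
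\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\End}{End}

\begin{document}

\title{Semistable abelian varieties of small conductor}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We construct semistable abelian varieties $A_{/\Q}$ of arbitrarily large dimension $g$, with $\End_{\Qb}A=\Z$ and $\log N_A\ll g(\log g)^{3/4}\log\log g$. This gives a negative answer to a question of Brumer and Kramer. The same bound is obtained for semistable curves of genus $g$. The proofs are unconditional.
\end{abstract}

\maketitle

\section{Introduction}
We write $N_A$ for the conductor of an abelian variety $A_{/\Q}$ and $g$ for its dimension. Mestre \cite{Mes} deduced $N_A>10^g$ from the conjectured analytic properties of $L(A,s)$. Powers of an elliptic curve have conductors exponential in $g$, but the familiar {\em simple} varieties have much larger ones. For example, a simple new factor of $J_0(N)$ has $N_A=N^g$ and $g\le N^{1+o(1)}$, so $\log N_A\ge(1-o(1))\,g\log g$. In their discussion of simple semistable abelian varieties, Brumer and Kramer \cite[\S7, {\bf Q3}]{BK1} ask whether $\log N_A\gg g\log g$ always holds. We show that it does not.

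\begin{Def}
$A_{/\Q}$ is {\em typical} if $\End_{\Qb}A=\Z$. In particular, it is absolutely simple.
\end{Def}

\begin{theorem}\label{main}
For every sufficiently large integer $M$, there is a semistable abelian variety $A_{/\Q}$ of dimension $g$, with $\log g=M^2\log2+O(M)$, such that
\begin{enumerate}[{\rm i)}]
\item $\log N_A\ll g\,(\log g)^{3/4}\log\log g$;
\item $A[2]$ has an absolutely irreducible constituent of dimension $2g\,(1-O(1/M))$;
\item $A$ is typical.
\end{enumerate}
Moreover, $A$ is an isogeny factor of the Jacobian of a semistable curve over $\Q$ whose own genus and conductor satisfy {\rm (i)}.
\end{theorem}

The closest earlier work is that of Keller and Pagano \cite{KP} and Chenal \cite{Che}, who build Golod--Shafarevich towers of curves over $\Q$. In \cite{KP} these give curves whose logarithmic conductor is linear in the genus. Those curves are not semistable. They cover a hyperelliptic curve with many rational Weierstrass points, and for a suitable odd prime $p$ some residue class contains exactly three of them, distinct modulo $p^2$. Semistability over $\Q$ is a strong constraint: for certain small sets of bad primes, Fontaine's method \cite{Fo} leaves at most one simple isogeny class, whatever the dimension \cite{Sch}. We know of no earlier simple semistable varieties with $\log N_A=o(g\log g)$. Our construction uses no towers.

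Here is the idea. Take monic polynomials $f_1,f_2$ over $\Z[t]$, of degrees $M$ and $M+1$. For every root $z$ of $f_1$ and $w$ of $f_2$, pull back a fixed $\cS_3$-cover of the $u$-line by $u=z-w$. The group of the resulting cover of the $t$-line has a representation of dimension $2^{M(M+1)}$. A quadratic twist of it cuts out an abelian variety of which $A$ is the main factor. In \S\ref{covers}, we give a criterion for semistability and bound the conductor by the discriminant of the branch polynomial. As a result, $(\log N_A)/g$ is essentially at most the logarithmic height of that polynomial.

The branch polynomial involves the resultants of $f_1(X+c)$ and $f_2(X)$ for four integers $c$. If $f_1$ and $f_2$ merely have small coefficients, the bound for their heights is $O(M^2)$, which gives back $g\log g$. The gain is made in \S\ref{heights}. There we take polynomials that are small on a set of capacity 1 which is {\em nearly invariant under translation by $1$}, and the height drops to $O(M^{3/2}\log M)$.

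In \S\ref{jets} and \S\ref{sieve}, we find such polynomials meeting the criterion at every prime. This uses the sieve of Ekedahl \cite{Eke} and the closed point sieve of Poonen \cite{Poo}, with estimates uniform in $M$. See \cite{Cha,Wan} for related Bertini theorems over $\Z$. The large simple factor is detected in \S\ref{constituent} through the 2-division field, and \S\ref{questions} records what remains open.

Throughout, $M$ is large, implied constants are absolute and $\cS_n$ is the symmetric group.

\section{Covers with inertia of order two}\label{covers}
Let $\cX$ be a proper flat curve over $\Z$ with smooth generic fiber and reduced fibers. For $\ell\ne p$, the theory of vanishing cycles \cite[XIII]{SGA} gives an exact sequence
$$
H^1(\cX_{\Fb_p},\Q_\ell)\to H^1(\cX_{\Qb},\Q_\ell)\to{\textstyle\bigoplus_y}\,\Phi_y\to H^2(\cX_{\Fb_p},\Q_\ell)
$$
of modules for inertia at $p$. Here $y$ runs over the singular points of $\cX_{\Fb_p}$, and $\Phi_y$ depends only on the strict henselization of $\cX$ at $y$. Inertia is trivial on the outer terms. By Grothendieck's criterion \cite[IX]{SGA},
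\begin{equation}\label{vc}
{\rm Jac}(\cX_\Q)\text{ is semistable at }p\iff\text{inertia is unipotent on every }\Phi_y.
\end{equation}

The next lemma allows wild ramification in the special fiber.

\begin{lemma}\label{node}
Let $\cO$ be the strict henselization of $\Z[t]$ at a closed point of characteristic $p$, and let $\Delta\in\cO$ have finite order $\nu$ in $\cO/p$. Let $\cO'$ be a normal local domain, finite and generically Galois over $\cO$. Assume that it is \'etale outside $\Delta=0$, with ramification index at most $2$ along each component of that divisor. If $\nu\le1$, then $\cO'/p$ is regular. If $\nu=2$, it is regular or a node.
\end{lemma}

\proof
Being normal of dimension 2, $\cO'$ is Cohen--Macaulay and so free over $\cO$, say of rank $n$. The components of $\Delta=0$ have characteristic 0, so the square of the discriminant of $\cO'/\cO$ divides $\Delta^n$. The ring $\cO'/p$ is Cohen--Macaulay and generically \'etale over $\cO/p$, hence reduced. Suppose it has $r$ branches and colength $\delta$ in its normalization. The discriminant of the normalization has order at least $n-r$, and so
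$$
2\delta+n-r\le n\nu/2.
$$
Also $r\le\delta+1$. If $\nu\le1$, we get $\delta=0$. If $\nu=2$, we get $\delta=0$ or $(\delta,r)=(1,2)$, which is a node. \qed

\medskip

Our building block is the cubic
$$
T_u(y)=(9y-2)^2(3y+25)-u\,y(y-1).
$$
Its extreme coefficients $243$ and $100$ are coprime, so it defines a finite flat subscheme of degree 3 in $\PP^1$ over $\Z[u]$. Its discriminant is a monic quartic in $u$. Since $T_0$ has a double root, as do
$$
T_{1323}=(9y+5)^2(3y+4),\ \ T_{1331}=(y+1)^2(243y+100),\ \ T_{3528}=(3y-10)^2(27y+1),
$$
we have
\begin{equation}\label{discT}
\disc T_u=\prod_{c\in\cC}(u-c),\qquad\cC=\{0,1323,1331,3528\}.
\end{equation}
The differences between elements of $\cC$ are
$$
3^3\!\cdot7^2,\quad11^3,\quad2^3\!\cdot3^2\!\cdot7^2,\quad2^3,\quad3^2\!\cdot5\cdot7^2,\quad13^3.
$$
Thus the elements are distinct modulo $p>13$. No three are congruent modulo $p$ unless $p=3$ or $7$, when $0\equiv1323\equiv3528\not\equiv1331$.

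\begin{lemma}\label{block}
Let $\cY_0$ be the normalization of $\PP^1_\Z$ in the splitting field of $T_u$ over $\Q(u)$. Its fibers are reduced and the Jacobian of its generic fiber is semistable.
\end{lemma}

\proof
The fibers are reduced as in Lemma \ref{node}. The generic fiber is an \'etale triple cover of the curve $v^2=u(u-1323)(u-1331)(u-3528)$ of genus one. The substitution
$$
441x=1323\cdot3528\,(1-1331/u)
$$
takes the latter to $y^2=x(x-6591)(x+64)$. This Frey curve is semistable by \cite[\S4.1]{Ser}, because $6591\equiv-1\bmod4$, $64\equiv0\bmod32$ and the two are coprime. \qed

\begin{Not}\label{notP}
Let $\cP$ be the affine space over $\Z$ of triples $a=(f_1,f_2,f_3)$ of monic polynomials in $X$, of degrees $M$, $M+1$ and $2$. Put
$$
R_c=\Res\big(f_1(X+c),f_2(X)\big),\quad h=\disc f_3,\quad
\Delta=h\cdot\disc f_1\cdot\disc f_2\cdot\prod_{c\in\cC}R_c.
$$
The polynomial $\Delta$ on $\cP$ has degree at most $20M$. Let $\Delta_p$ be the same product over $\F_p$, with one factor $R_c$ for each residue class meeting $\cC$. When $p=2$, we also replace each discriminant by its square root, the product of the sums of pairs of roots. Then $\Delta\equiv\Delta_p$ for $p>13$ and $\Delta\equiv\Delta_pR_0^2$ for $p=3,7$. For the remaining $p$, the reduction of $\Delta$ divides $\Delta_p^2$.
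\end{Not}

The letters $z$ and $w$ will always denote roots of $f_1$ and $f_2$ respectively.

\begin{Def}\label{adm}
A triple $a$ in $\cP(\Z[t])$ is {\em admissible} if
\begin{enumerate}[{\rm i)}]
\item $\Delta(a)$ is squarefree in $\Q[t]$, with leading coefficient $\pm1$;
\item the $f_i$ and all the $T_{z-w}$ split over the fraction field of $\Z[[1/t]]$;
\item $\Delta_p(a)$ is squarefree in $\F_p[t]$ for $p\le13$, and cubefree for $p>13$.
\end{enumerate}
\end{Def}

Let $a$ be admissible. Ordering the roots of each $f_i$ and of each $T_{z-w}$ gives a torsor under
$$
G=\big(\cS_3^{\,M(M+1)}\rtimes(\cS_M\times\cS_{M+1})\big)\times\cS_2.
$$
By (\ref{discT}), it is finite \'etale over $\Z[t,1/\Delta(a)]$. Let $\cY$ be the normalization of $\PP^1_\Z$ in this torsor, $Y$ its generic fiber and $J$ the Jacobian of $Y$. The fibers of $\cY$ are reduced, as before. By (\ref{adm}ii), $\cY$ is \'etale and split along the section $t=\infty$. Hence the components of $Y$ are geometrically connected. They are permuted transitively by $G$, and we fix one of them, $Y_1$.

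A root of $\Delta(a)$ in $\Qb$ is a simple root of exactly one factor in (\ref{notP}). At such a root, either two roots of one $f_i$ come together while all $T_{z-w}$ stay separable, or two roots of a single $T_{z-w}$ come together. In both cases the ramification index of $Y$ is 2.

Let $\rho_0$ be the $\cS_3$-lattice of vectors in $\Z^3$ with sum zero. Let $\rho$ be the tensor product of $M(M+1)$ copies of $\rho_0$, permuted by $\cS_M\times\cS_{M+1}$, with the sign character of $\cS_2$. It is a $\Z[G]$-lattice of rank
$$
D=2^{M(M+1)}.
$$
Let $B$ be the identity component of $(J\otimes\rho)^G$. This abelian subvariety of $J^D$ is defined over $\Q$, and $H^1(B_{\Qb},\Q_\ell)\simeq(H^1(Y_{\Qb},\Q_\ell)\otimes\rho)^G$.

\begin{proposition}\label{ss}
If $a$ is admissible, then $J$ is semistable and
$$
\log N_B\le D\log|\disc\Delta(a)|+\dim B\cdot\log21.
$$
The same bound holds for the Jacobian of $Y_1$, with the degree of $Y_1\to\PP^1$ in place of $D$.
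\end{proposition}

\proof
Suppose $p\ne3,7$. Then $\Delta(a)$ is cubefree modulo $p$. By Lemma \ref{node}, the singularities of $\cY_{\Fb_p}$ are nodes lying over double roots of $\Delta(a)$, so $J$ is semistable at $p$. There is at most one $G$-orbit of nodes over each double root, and there are at most ${\rm ord}_p\disc\Delta(a)$ double roots. The conductor exponent of $B$ is its toric rank $\dim(H^1(\Gamma,\Q)\otimes\rho)^G$, where $\Gamma$ is the dual graph. Each orbit of edges spans a representation induced from a character, so it contributes at most $D$. For $Y_1$, we simply count nodes.

Suppose $p=3$ or $7$ and let $\xi$ be in $\Fb_p$. If $R_0(\xi)\ne0$, then $\Delta(a)$ has order at most 1 at $\xi$ and $\cY$ is smooth above $\xi$. Otherwise, $R_0$ has a simple zero at $\xi$ and the other factors of $\Delta_p(a)$ do not vanish there. The $f_i$ then split over the strict henselization $\cO$ at $(p,\xi)$. Exactly one difference $u=z-w$ vanishes at $\xi$, and the cubics attached to all other pairs split over $\cO$. Since $p$ and $u$ generate the maximal ideal, $\cO$ is also the strict henselization of $\Z[u]$ at $(p,u)$. Thus the strict henselizations of $\cY$ above $\xi$ are strict henselizations of $\cY_0$. By Lemma \ref{block} and (\ref{vc}), $J$ is semistable at $p$. Here we bound the conductor exponents by the dimension. \qed

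\section{Resultants of shifted polynomials}\label{heights}
We begin with a standard estimate from potential theory.

\begin{lemma}\label{lemn}
Let $P\in\C[X]$ be monic of degree $n\ge1$, and let $\|\cdot\|$ be the supremum norm on $\{|P|\le1\}$. If $f$ is monic, then $|\Res(f,\varphi)|\le\|\varphi\|^{\deg f}\,\|f\|^{\deg\varphi}$ for every nonzero polynomial $\varphi$.
\end{lemma}

\proof
Put $\gamma=\frac1n\log^+|P|$. The maximum principle for $\varphi^n/P^{\deg\varphi}$ gives $|\varphi(x)|\le\|\varphi\|\,e^{\gamma(x)\deg\varphi}$ for all $x$. If the $x_i$ are the roots of $f$, then
$$
\prod_i(\tau-P(x_i))=\pm\prod_{P(x)=\tau}f(x)
$$
has absolute value at most $\|f\|^n$ for $|\tau|=1$. Jensen's formula gives $\sum\gamma(x_i)\le\log\|f\|$. Now multiply the bounds for $|\varphi(x_i)|$. \qed

\begin{Not}
Set
$$
L=\lceil\sqrt M\,\rceil,\qquad L'=L+3528,\qquad E=2^L,\qquad k=M^4E.
$$
Any fixed power of $M$ is $E^{o(1)}$. Put $P_n=X(X-1)\cdots(X-n+1)$ and
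$$
Q_{n,i}=\prod_{0\le j<i}\big(X-(j\bmod n)\big),
$$
with residues taken in $[0,n)$. As {\em coordinates} on $\cP$, we use the non-leading coefficients of $f_1$ in the basis $Q_{L',i}$, of $f_2$ in the basis $Q_{L,i}$ and of $f_3$ in the basis $X^i$. These identify $\cP$ with affine $(2M+3)$-space over $\Z$.
\end{Not}

\begin{proposition}\label{small}
If the coordinates of $a\in\cP(\C)$ have absolute value at most $E^{18}$, then $\log|\Delta(a)|\le O(M^{3/2}\log M)$.
\end{proposition}

\proof
On $K=\{|P_L|\le1\}$ we have $|X|\le L$. Hence $|X+c-j|\le3L$ for $c\in\cC$ and $0\le j<L'$. Now $Q_{L,i}$ is a power of $P_L$ times fewer than $L$ such linear factors.

The essential point is that $P_{L'}(X+c)$ is $P_L(X)$ times only $3528$ such factors, for every $c$ in $\cC$. So, for $i\le M$, the polynomial $Q_{L',i}(X+c)$ is a power of $P_L$ times at most $3528M/L+L'=O(L)$ of them.

Thus $f_2(X)$ and all four $f_1(X+c)$ are bounded on $K$ by $\exp O(L\log L)$. By Lemma \ref{lemn}, $|R_c|\le\exp O(ML\log L)$.

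The derivative of $Q_{L,i}$ is a sum of $i$ terms, each a power of $P_L$ times fewer than $2L$ linear factors. Hence the same bound holds for $\disc f_2=\pm\Res(f_2,f_2')$. For $\disc f_1$, use $\{|P_{L'}|\le1\}$ in place of $K$. Finally, $|h|\le E^{O(1)}$. \qed

\medskip

Next we arrange the behavior at $t=\infty$. Let $a^*$ in $\cP(\Z[t])$ be given by
\begin{gather*}
f_1^*=\sum_{i=0}^{M}t^{E(M(M+1)-i(i+1))}\,Q_{L',i},\qquad
f_2^*=\sum_{i=0}^{M+1}t^{E((M+1)^2-i^2)}\,Q_{L,i},\\
f_3^*=X^2+t^kX-E^{17}t^{2k-1}.
\end{gather*}
For a ring $R$, let $\cA(R)$ be the set of $a$ in $\cP(R[t])$ such that each coordinate of $a-a^*$ has degree less than $E$. Call $a\in\cA(\Z)$ {\em small} if, in each coordinate of $a-a^*$, the absolute values of the coefficients have sum at most $E^8$.

\begin{lemma}\label{infty}
Every $a$ in $\cA(\Z)$ satisfies {\rm(\ref{adm}ii)}. The polynomial $h$ is monic of degree $2k$, and $\Delta(a)$ has leading coefficient $\pm1$ and degree
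$$
d=2k+b,\qquad\text{with }\ 0<b\ll k/M.
$$
If $a$ is small, then $\log|\disc\Delta(a)|\le O(d\,M^{3/2}\log M)$.
\end{lemma}

\proof
The exponents in $f_1^*$ decrease with $i$, so the coefficient of $X^i$ in $f_1$ is monic in $t$ of degree $E(M(M+1)-i(i+1))$. For $1\le i\le M$, substitute $X=t^{2iE}Z$ and divide by the highest power of $t$. The result is $Z^i+Z^{i-1}$ modulo $1/t$. By Hensel's lemma over $\Z[[1/t]]$, there is a root $z_i=-t^{2iE}(1+O(1/t))$. Similarly, $f_2$ has roots $w_j=-t^{(2j-1)E}(1+O(1/t))$ for $1\le j\le M+1$, and $X=t^kZ$ turns $f_3$ into $Z^2+Z$ modulo $1/t$.

The degrees of the $z_i$ and $w_j$ are distinct. Hence $u=z_i-w_j$ has leading coefficient $\pm1$ and $1/u$ is in $t^{-1}\Z[[1/t]]$. Modulo $1/t$, the binary cubic $T_u/u$ has the simple roots $0,1,\infty$, so it splits. Furthermore, $\pm\Delta(a)/h$ is a product of $O(M^2)$ differences and shifted differences of roots, each with leading coefficient $\pm1$ and positive degree $O(ME)$.

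If $a$ is small, Prop.\ \ref{small} bounds $\Delta(a)$ on $|t|=1$. The last claim follows from Mahler's inequality $|\disc F|\le d^d\sup_{|t|=1}|F|^{2d-2}$ for $F$ of degree $d$, cf.\ \cite{Mah}. \qed

\section{Counting jets}\label{jets}
We use the Schwartz--Zippel lemma in the following form. A nonzero polynomial of degree $n$ over a field vanishes with probability at most $n\eta$, if its variables are independent and none takes any value with probability above $\eta$.

The degree of $\Delta$ grows with $M$, but the next estimate does not depend on $M$.

\begin{proposition}\label{density}
There is an absolute constant $C_0$ with the following property. Let $q$ be a power of $p$. Suppose $j=2$, or else $j=3$ and $p>13$. Then the proportion of $a$ in $\cP(\F_q[\epsilon]/\epsilon^j)$ with $\Delta_p(a)=0$ is at most $C_0\,q^{-j}$.
\end{proposition}

\proof
Let $x=(f_1,f_2,f_3)$ be uniform in $\cP(\F_q)$. For a monic irreducible $\pi$ in $\F_q[X]$, consider the following conditions, each given the {\em weight} $\deg\pi$:
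\begin{enumerate}[\quad(a)]
\item $\pi^r\mid f_i$, for $r\ge2$ and $1\le i\le3$;
\item $\pi\mid f_2$ and $\pi(X-c)\mid f_1$, for a residue class $c$ meeting $\cC$.
\end{enumerate}
Let $\mu(x)$ be the total weight of the conditions satisfied by $x$. We claim that
\begin{equation}\label{mu}
\Pr(\mu\ge n)\ll q^{-n}\qquad\text{for }1\le n\le j.
\end{equation}
A given monic polynomial of degree $e$ divides $f_i$ with probability at most $q^{-e}$. So the probability that some condition of weight at least $n$ holds is $\ll\sum_{e\ge n}q^e q^{-2e}\ll q^{-n}$.

If none does and $\mu\ge n$, choose at most $n$ satisfied conditions of total weight at least $n$, taking the smallest exponents $r$ first in (a). Form a graph whose vertices are the irreducible factors involved, labeled by $i$, and whose edges are the chosen conditions (b). A double edge would make $\pi$ invariant under a nonzero translation, which is impossible since $\deg\pi<n\le p$. The graph is bipartite with at most three edges, so it is a forest.

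Consider one of its trees, with $v$ vertices of degree $e$ and with $s$ conditions of type (a). There are $O(q^e)$ possibilities for this tree. Its conditions have total weight $e(v-1+s)$ and force divisors of total degree $e(v+s)$. Divisors of a given $f_i$ forced by different trees are coprime. Multiplying over the trees and summing over the boundedly many shapes gives (\ref{mu}).

Next, if $\mu(x)<j$, the hypersurface $\Delta_p=0$ has multiplicity $\mu(x)$ at $x$. To see this, split each $f_i$ near $x$ into local factors, one for each distinct root over $\Fb_q$. Their coefficients are \'etale coordinates. A double root, with local factor $X^2+\alpha X+\beta$, contributes the smooth factor $\alpha^2-4\beta$, or $\alpha$ when $p=2$. A triple root can occur only if $j=3$. It contributes the discriminant of a cubic, which has multiplicity 2 since $p>3$. Because $\mu\le2$, a common root of $f_1(X+c)$ and $f_2$ is simple for at least one of them. It contributes the value at that root of the local factor of the other, which is smooth.

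Now write $a=x+\epsilon x'+\cdots$. Given $x$ with $\mu=1$, the probability that $\Delta_p(a)=0$ is $q^{1-j}$. Given $x$ with $\mu=2$ and $j=3$, it is at most $2/q$, since $x'$ must be a zero of a nonzero quadratic form. Combine these with (\ref{mu}). \qed

\medskip

For a polynomial $F$ on $\cP$, define polynomials $F^{(i)}$ on the space of jets by
$$
F(x+\epsilon x'+\epsilon^2x'')\equiv F(x)+\epsilon F^{(1)}(x,x')+\epsilon^2F^{(2)}(x,x',x'')\pmod{\epsilon^3}.
$$

\begin{corollary}\label{codim}
For all $p$, the polynomials $\Delta_p$ and $\Delta_p^{(1)}$ are coprime. In characteristic $0$ or $p>13$, the locus $\Delta=\Delta^{(1)}=\Delta^{(2)}=0$ has codimension at least $3$.
\end{corollary}

\proof
In characteristic $p$, let $q$ grow and apply the Lang--Weil estimate. The dimension in characteristic 0 is the same as for almost all $p$. \qed

\section{Using Ekedahl and Poonen}\label{sieve}
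Let $a$ be uniform in $\cA(\F_p)$ and let $\pi\in\F_p[t]$ be irreducible of degree $e\le E/3$. Then $a$ is uniform modulo $\pi^3$, and $\F_p[t]/\pi^j\simeq\F_q[\epsilon]/\epsilon^j$ with $q=p^e$. For $j$ as in Prop.\ \ref{density}, we get
\begin{equation}\label{low}
\Pr\big(\pi^j\mid\Delta_p(a)\big)\le C_0\,p^{-je}.
\end{equation}
The next two lemmas treat factors of high degree and large primes. The first uses Poonen's device of adding a $p$-th power, which does not change the derivative.

\begin{lemma}\label{high}
Let $p\le\sqrt E$ and let $a$ be uniform in $\cA(\F_p)$. The probability that $\Delta_p(a)$ has a repeated irreducible factor of degree greater than $E/3$ is at most $\exp(-E^{1/3})$.
\end{lemma}

\proof
Put $F=\Delta_p$. Since $p^M>\deg F$, there is a vector $v$, whose entries are $p$-th powers of polynomials of degree less than $M$, at which the top homogeneous part of $F$ takes a nonzero value $\kappa\in\F_p[t]$. Then $\kappa$ is the leading coefficient of $F(x+sv)$ in $s$. By Cor.\ \ref{codim},
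$$
\gr(t,x,x')=\Res_s\big(F(x+sv),\,F^{(1)}(x+sv,x')\big)\ne0.
$$
It has degree $E^{o(1)}$ in $(x,x')$. Both $\kappa$ and $\gr$ have degree at most $E^{1/2+o(1)}$ in $t$.

We may take $a=a_0+\sigma^pv$, with $a_0$ uniform in $\cA(\F_p)$ and $\sigma$ an independent uniform polynomial of degree less than $\lfloor E/2p\rfloor$. Then $a'=a_0'$. Put $R(t)=\gr(t,a_0,a_0')$. Modulo a fixed irreducible polynomial of degree $\lfloor E/3\rfloor$, the polynomial $\gr$ is nonzero and $(a_0,a_0')$ is uniform. Hence $\Pr(R=0)\le E^{o(1)}p^{-\lfloor E/3\rfloor}$.

Fix $a_0$ with $R\ne0$. A multiple root $\xi$ of $F(a)$ is among the at most $E^{1+o(1)}$ roots of $R$. If its degree exceeds $E/3$, then $\kappa(\xi)\ne0$. So $F(a)(\xi)=0$ leaves at most $20M$ values for $\sigma(\xi)^p$, and each value determines $\sigma$. The probability is therefore at most $E^{1+o(1)}p^{-\lfloor E/2p\rfloor}$, which suffices as $p\le\sqrt E$. \qed

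\medskip

Fix an absolute constant $p_0\ge\max(23,8C_0)$ and put $m=23\prod_{p\le p_0}p$. Let $a_1$ be an element of $\cA(\Z)$ such that the coordinates of $a_1-a^*$ have coefficients in $[0,m)$. From now on, $v$ is the vector that adds 1 to each $f_i$. We choose
\begin{equation}\label{random}
a=a_0+msv,\qquad a_0=a_1+mr,
\end{equation}
where $r$ is a vector of polynomials of degree less than $E$. The coefficients of $r$ and the number $s$ are independent uniform integers in $[1,E^6]$. Every such $a$ is small.

\begin{lemma}\label{large}
With probability $1-o(1)$, there is no prime $p>\sqrt E$ and irreducible $\pi\in\F_p[t]$ such that $\pi^3\mid\Delta_p(a)$ and either $\deg\pi>E/3$ or $p>E^2$.
\end{lemma}

\proof
The leading coefficient of $\Delta(x+sv)$ in $s$ is $\pm4M^M(M+1)^{M+1}$. Indeed, the discriminants give these factors, while
$$
\Res\big(f_1(X+c)+s,\,f_2+s\big)=\Res\big(f_1(X+c)+s,\,f_2-f_1(X+c)\big)
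$$
has leading term $\pm s^{M+1}$. This leading coefficient is prime to every $p>\sqrt E$. Define integer polynomials $\gr_i(x,x',x'')$ by
$$
\sum_i\gr_i\lambda^i=\Res_s\big(\Delta(x+sv),\ \Delta^{(1)}(x+sv,x')+\lambda\,\Delta^{(2)}(x+sv,x',x'')\big).
$$
In characteristic 0 or $p>\sqrt E$, they all vanish at a jet exactly when some translate of it along $v$ lies in the locus of Cor.\ \ref{codim}. So their common zeros have codimension at least 2. Fix $i_0$ with $\gr_{i_0}\ne0$.

Let $S_i\in\Z[t]$ be the value of $\gr_i$ on the jet of $a_0$ at $t$. These polynomials do not depend on $s$, and any $\pi$ with $\pi^3\mid\Delta_p(a)$ divides all of them modulo $p$. Their number, their logarithmic heights and their degrees in the coefficients of $r$ are at most $E^{o(1)}$. Their degrees in $t$ are at most $E^{1+o(1)}$.

\smallskip

i) {\em With probability $1-o(1)$, no prime $p>\sqrt E$ divides all the $S_i$.} The integer $S_{i_0}(0)$ is a nonzero polynomial in the coefficients of $1,t,t^2$ in $r$. So it is nonzero with probability $1-o(1)$, and then it has at most $E^{o(1)}$ prime factors. Fix all coefficients of $r$ except those of $t^3,t^4,t^5$. The map from these to the jet of $r$ at $t=1$ is invertible over $\Z$. For each prime factor $p>\sqrt E$ of $S_{i_0}(0)$, some $S_i(1)$ is therefore a nonzero polynomial modulo $p$ in the remaining coefficients. It vanishes with probability at most $E^{-1/2+o(1)}$.

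\smallskip

ii) Given (i), let $d_p$ be the degree of the greatest common divisor of the $S_i$ modulo $p$. {\em With probability $1-o(1)$, we have $\sum_{p>\sqrt E}d_p\le E^{1+o(1)}$.} For each $t$ in $\Qb$, the map from the coefficients of $r$ to the jet of $a_0$ at $t$ is affine and surjective. By the codimension statement, the $S_i$ have no common root for generic $r$. Hence
$$
\varrho=\Res_t\Big(S_{i_0},\ \sum_i\lambda^iS_i\Big),
$$
formed with the generic degrees, is a nonzero polynomial in $\lambda$ and the coefficients of $r$, of degree at most $E^{1+o(1)}$. With probability $1-o(1)$, it is nonzero at our $r$ for some integer $\lambda$ in $[0,E^2]$. It is then a determinant of size at most $E^{1+o(1)}$, with entries of logarithmic size at most $E^{o(1)}$. So $\log|\varrho|\le E^{1+o(1)}$. Modulo $p$, the Sylvester matrix has corank at least $d_p$, whence $p^{d_p}\mid\varrho$. This proves (ii).

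\smallskip

Fix $r$ satisfying (i) and (ii). There are at most $E^{1+o(1)}$ candidate pairs $(p,\pi)$, and at most $E^{o(1)}$ of them have $\deg\pi>E/3$. For each pair, $\pi\mid\Delta_p(a)$ confines $s$ to at most $20M$ classes modulo $p$. The total probability for the pairs in the statement is at most
$$
E^{o(1)}E^{-1/2}+E^{1+o(1)}E^{-2}=o(1).\qquad\qed
$$

We also impose conditions at three primes, for use in \S\ref{constituent}. Modulo 19, the cubic $T_u$ never vanishes at $0,1,\infty$, and each of the 17 other points is a root for just one $u$. So we may fix $u_0\in\F_{19}$ with $T_{u_0}$ irreducible.

\begin{proposition}\label{exist}
There is a small admissible $a$ in $\cA(\Z)$ with the following properties. In each of {\rm(ii)} and {\rm(iii)}, $\varphi_1,\varphi_2\in\Z[X]$ are monic and irreducible modulo the prime concerned.
\begin{enumerate}[{\rm i)}]
\item $h\equiv t\bmod(17,t^2)$, and $f_1,f_2$ are irreducible modulo $(17,t)$.
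\item $h\equiv t\bmod(19,t^2)$, and $f_1\equiv(X-u_0)\varphi_1$, $f_2\equiv X\varphi_2$ modulo $(19,t)$.
\item $h\equiv t-23$, $f_1\equiv(X-t)\varphi_1$ and $f_2\equiv X\varphi_2$ modulo $(23^2,t^2)$. The only multiple root of $\Delta_{23}(a)$ is $t=0$.
\end{enumerate}
\end{proposition}

\proof
First fix $p\le p_0$. If $p=17$, $19$ or $23$, prescribe $a$ modulo $(p,t^2)$ as in the statement. Since $\varphi_1$ and $\varphi_2$ have different degrees, $\Delta_p(a)$ then has order 1, 1 or 2 respectively at $t=0$. For every other $\pi$ with $p^{\deg\pi}\le p_0$, prescribe $f_1,f_2,f_3$ to be irreducible modulo $\pi$, so that $\pi\nmid\Delta_p(a)$.

These are conditions modulo a polynomial of bounded degree, so they have probability at least $e^{-O(M)}$ in $\cA(\F_p)$. Given them, (\ref{low}) with $j=2$ still holds for the remaining $\pi$ of degree at most $E/3$, and the sum of these probabilities is at most $2C_0/p_0\le1/4$. By Lemma \ref{high}, repeated factors of higher degree have conditional probability $o(1)$. Hence some element of $\cA(\F_p)$ satisfies the prescriptions and has $\Delta_p$ squarefree, apart from the factor $t^2$ when $p=23$. Lift the choice at 23 to one modulo $23^2$ satisfying (iii), and combine all these into $a_1$ by the Chinese remainder theorem.

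Now choose $a\equiv a_1\bmod m$ by (\ref{random}). For $p_0<p\le E^2$, the distribution of $a$ in $\cA(\F_p)$ is within $(2M+3)Ep/E^6$ of uniform in total variation. These errors have sum $o(1)$. By (\ref{low}), the probability of a cubed factor of degree at most $E/3$ for one of these $p$ is at most
$$
o(1)+\sum_{p>p_0}\sum_{e\ge1}C_0\,p^{-2e}\le\tfrac14+o(1).
$$
Lemmas \ref{high} and \ref{large} show that all other cubed factors for $p>p_0$ have total probability $o(1)$. So some $a$ satisfies (\ref{adm}iii). Lemma \ref{infty} gives (\ref{adm}ii) and the leading coefficient in (\ref{adm}i). Finally, $\Delta(a)$ is squarefree because it is so modulo 17. \qed

\section{A large constituent of $A[2]$}\label{constituent}
Fix $a$ as in Prop.\ \ref{exist}. Let $\Omega$ be the set of triples $(\theta,z,w)$ over $\Qb$ such that $h(\theta)=0$ and $z,w$ are roots of $f_1,f_2$ at $t=\theta$. Let $\widetilde\Omega$ be the set of quadruples $(\theta,z,w,y)$ with, in addition, $T_{z-w}(y)=0$. Since $\Delta(a)$ is squarefree, $|\Omega|=2kM(M+1)$ and each fiber of $\widetilde\Omega\to\Omega$ has three elements.

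\begin{lemma}\label{galois}
The image of $G_\Q$ in ${\rm Sym}(\widetilde\Omega)$ contains the group $\cS_3^{\,\Omega}$ of all permutations preserving each fiber.
\end{lemma}

\proof
The coefficient of $t^{2k-1}$ in $h$ is $4E^{17}$. Because $a$ is small, it exceeds the sum of the absolute values of all the other coefficients. Also $h(0)\ne0$ by (\ref{exist}iii). Perron's criterion \cite{Per} says that such a monic integer polynomial is irreducible.

By (\ref{exist}i), $\Q(\theta)$ has an embedding in $\Q_{17}$ under which $f_1$ and $f_2$ are irreducible. Their degrees are coprime, so $G_\Q$ is transitive on $\Omega$. By (\ref{exist}ii), $\Q(\theta,z,w)$ has an embedding in $\Q_{19}$ with $z-w\equiv u_0$. Then $T_{z-w}$ is irreducible, so $G_\Q$ is transitive on $\widetilde\Omega$.

By (\ref{exist}iii), $h$ is separable modulo 23, and so are $f_1,f_2$ at each of its roots. Thus inertia at 23 fixes $\Omega$. The discriminant (\ref{discT}) of $T_{z-w}$ is a unit for all triples but one. For that triple, $z\equiv\theta\equiv23$ and $w\equiv0$ modulo $23^2$, so the discriminant has valuation 1. Hence inertia acts on $\widetilde\Omega$ through a single transposition. By transitivity, its conjugates generate $\cS_3^{\,\Omega}$. \qed

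\medskip

For $(\theta,z,w)$ in $\Omega$, let $V_{\theta,z,w}$ be the plane of $\F_2$-valued functions with sum zero on the roots of $T_{z-w}$. Define the $\F_2[G_\Q]$-module
$$
V=\bigoplus_\theta\,\bigotimes_{z,w}V_{\theta,z,w},\qquad\dim V=2kD.
$$
Since $\cS_3\simeq{\rm SL}_2(\F_2)$, the summands are absolutely irreducible and pairwise non-isomorphic modules for $\cS_3^{\,\Omega}$. They are permuted transitively by $G_\Q$, so $V$ is absolutely irreducible.

\begin{proposition}\label{occurs}
We have $2\dim B\le(2k+b)D$, and $V$ is a constituent of $B[2]$.
\end{proposition}

\proof
Let $\iota\colon U\to\PP^1_\Q$ be the complement of the $d=2k+b$ roots of $\Delta(a)$. Let $\cL$ be the lisse $\Z_2$-sheaf on $U$ defined by $Y$ and $\rho$, and put $\cL_\Q=\cL\otimes\Q_2$ and $\overline{\cL}=\cL/2$. All cohomology is taken over $\Qb$. Then $H^1(B,\Q_2)\simeq H^1(\PP^1,\iota_*\cL_\Q)$.

At the roots of $h$, the local monodromy of $\cL$ is $-1$. So $H^2_c(U,\cL_\Q)=0$ and $H^1_c(U,\cL_\Q)$ has dimension $(d-2)D$. The natural map
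$$
H^1_c(U,\cL_\Q)\to H^1(B,\Q_2)
$$
is surjective, which bounds $\dim B$. Its kernel comes from the local invariants at the $b$ other roots of $\Delta(a)$ and has dimension at most $bD$.

The sign character is trivial modulo 2. Hence $\overline{\cL}$ extends to a lisse sheaf on $U'=U\cup\{h=0\}$, and the sum of its stalks at the roots of $h$ is $V$. As $U'$ is connected and not proper, $H^0_c(U',\overline{\cL})=0$. Excision therefore embeds $V$ in $H^1_c(U,\overline{\cL})$.

Since $H^0_c(U,\overline{\cL})=0$, the module $H^1_c(U,\cL)$ is torsion-free. In the exact sequence
$$
0\to H^1_c(U,\cL)/2\to H^1_c(U,\overline{\cL})\to H^2_c(U,\cL)[2]\to0,
$$
the last term has dimension at most $D$, because $H^2_c(U,\cL)$ is a twist of the coinvariants of $\cL$. Thus the constituents of $H^1_c(U,\overline{\cL})$ are those of $H^1(B,\F_2)$, together with others of total dimension at most $(b+1)D$. This is less than $\dim V$, so $V$ occurs in $H^1(B,\F_2)$. Being self-dual, it occurs in $B[2]$. \qed

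\medskip

\noindent{\em Proof of Theorem \ref{main}.}
Let $A$ be a $\Q$-simple factor of $B$ such that $V$ is a constituent of $A[2]$. It is semistable by Prop.\ \ref{ss}, and its dimension satisfies
\begin{equation}\label{dim}
2kD\le2g\le(2k+b)D=2kD\,(1+O(1/M)).
\end{equation}
This gives (ii) and $\log g=M^2\log2+O(M)$. By Prop.\ \ref{ss} and Lemma \ref{infty},
$$
\log N_A\le\log N_B\ll dD\,M^{3/2}\log M\ll g\,M^{3/2}\log M,
$$
which is (i).

Let $F$ be a subfield of the division algebra $\End_\Q A\otimes\Q$. Then $H^1(A,\Qb_2)$ is the direct sum of $[F:\Q]$ Galois-stable subspaces of equal dimension. Since $V$ is absolutely irreducible, it occurs in the reduction of one of them. But $\dim V>g$ by (\ref{dim}), so $F=\Q$ and $\End_\Q A=\Z$. By Ribet \cite{Rib}, the endomorphisms of a semistable abelian variety are defined over an extension unramified at all finite primes. There is no such extension of $\Q$ other than $\Q$, so $A$ is typical.

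Finally, $J$ is a power of the Jacobian $J_1$ of $Y_1$, so $A$ is a factor of $J_1$. The curve $Y_1$ is semistable because $J_1$ is \cite{DM}. If $Y_1$ has genus $g_1$ and degree $n$ over $\PP^1$, then $2g_1-2=n(d/2-2)$. Prop.\ \ref{ss} and Lemma \ref{infty} give $\log N_{J_1}\ll g_1M^{3/2}\log M$. Since $\log g_1\ge\log g\gg M^2$, the bound (i) holds for $Y_1$. \qed

\section{Some questions}\label{questions}
Theorem \ref{main} does not reach the order of Mestre's lower bound, and the bad primes of our varieties are not confined to a fixed set. We leave the following open.

\vspace{5pt}

{\bf Q1}. Are there simple semistable $A_{/\Q}$ of arbitrarily large dimension with $\log N_A\ll g$?

{\bf Q2} (\cite[\S1]{BK2}). For a finite set $S$ of primes, is the dimension of the simple semistable $A_{/\Q}$ with good reduction outside $S$ bounded?

\vspace{5pt}

\noindent A negative answer to {\bf Q2} for some $S$ would give a positive answer to {\bf Q1}. The towers of \cite{KP,Che} begin with $n$ rational branch points on a line, for large $n$. Three of these must then meet modulo every prime $p<n/2-1$, so Lemma \ref{node} does not apply to them.

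Brumer and Kramer also ask in \cite[\S7]{BK1} whether there are only finitely many simple semistable abelian varieties of given conductor. This follows from the standard conjectures by \cite{Mes} and Faltings' theorem. Our examples are consistent with it, but show that it cannot be proved through a bound $\log N_A\gg g\log g$.

\end{document}
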